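# Aharonov-Bohm control of interacting many-dot molecules at the charge-fluctuation limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** An Aharonov-Bohm (AB) flux can steer two uncoupled quantum dots into an approximately pure molecular state. We prove that, with Coulomb repulsion and one flux-independent gate setting, a dc bias stabilizes any prescribed $m$-electron Slater determinant of $N$ uncoupled dots, from any initial state. The result concerns the exact Hamiltonian dynamics at small tunneling strength $\Gamma$. It holds at all times, at finite bias, and down to zero temperature. We obtain the leading infidelity in closed form. It is linear in $\Gamma$, comes entirely from virtual charge fluctuations, and is removed by ramping down the contacts. An infidelity $\varepsilon$ is reached at a rate of order $\varepsilon$, whereas the noninteracting wide-band double dot is limited to order $\varepsilon^2$ at generic flux.

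---

Electrodes usually destroy the coherence of an artificial molecule, but they can also prepare it. Tu, Zhang and Nori [1] showed that an AB flux sets the relative phase of a noninteracting double quantum dot (DQD) with no inter-dot tunneling. Their state becomes pure when both the bias and the source-drain asymmetry are large. The asymmetry, however, slows the relaxation, and only one circle of one-electron states is reached.

Coulomb blockade offers another route. It traps electrons in states that are dark to the drain [2,3], including two-electron states [4]. The trapping is spoiled by cotunneling [5] and by a lead-induced Lamb shift [6], the analogue of the exchange field in a spin valve [7]. The closest work to ours is that of Jin *et al.* [8]. They found numerically that an interacting DQD interferometer becomes nearly pure when one chemical potential lies midway between the two addition energies. Khandelwal *et al.* [9] obtained $n$-qubit W-type states from a Lindblad model of $2n-1$ coupled qubits, in the limit of infinite repulsion and bias. These works do not bound the error of the exact dynamics. The general bounds of Ref. [10] assume integrable reservoir correlations, while those of a cold Fermi sea decay only as $1/t$.

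Here we extend the operating point of Ref. [8] to any number of dots and electrons. We prove that the target is reached and maintained, and we determine its infidelity by upper and lower bounds that agree at leading order. We also show that the gate condition is generically necessary, and that the gain over Ref. [1] is quadratic.

***The model system and its fidelity.***— We set $\hbar=k_B=1$ and take $\mathcal H=\mathcal H_{\rm s}+\mathcal H_{\rm E}+\mathcal H_{\rm T}$, with

$$
\mathcal H_{\rm s}=E\hat n+\tfrac U2\hat n(\hat n-1),\qquad 
\mathcal H_{\rm E}=\sum_{\alpha p}\int d\omega\,\omega\,c^\dagger_{\alpha p}(\omega)c_{\alpha p}(\omega),
$$
$$
\mathcal H_{\rm T}=\sum_{\alpha p}\int d\omega\sqrt{\frac{\Gamma J_\alpha(\omega)}{2\pi}}\;c^\dagger_{\alpha p}(\omega)\,a(v_{\alpha p})+{\rm H.c.}\tag{1}
$$

Here $\hat n=\sum_{i=1}^Na_i^\dagger a_i$, $U>0$, and $a(v)=\sum_i\bar v_ia_i$. The index $p$ labels the finitely many channels of the source ($\alpha=L$) and the drain ($\alpha=R$). The vectors $v_{\alpha p}\in\mathbb C^N$ contain the AB phases. The band profiles $J_\alpha>0$ are smooth and integrable together with all their derivatives, as is a Lorentzian of any width.

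At $t=0$ the dots are in an arbitrary state. The leads are uncorrelated with them, at temperature $T$ and bias $eV=\mu_L-\mu_R$.

Let $E_n=E+(n-1)U$ be the addition energies, and put $G_\alpha=\sum_p|v_{\alpha p}\rangle\langle v_{\alpha p}|$. The line-width matrices are $\boldsymbol\Gamma_\alpha=\Gamma G_\alpha$. The orbitals dark to the drain form the space $D=\ker G_R$, with projector $P_D$. For some $1\le m<N$ we assume

$$
\dim D=m,\qquad G_L+G_R>0,\qquad \mu_R<E_m<\mu_L<E_{m+1},\qquad \mu_R\ne E_n\ \text{ for all } n. \tag{2}
$$

The second condition says that no orbital is disconnected from both leads.

The target is the Slater determinant that fills $D$. We denote its projector by $\Pi$ and set $Q=1-\Pi$. The infidelity of the exact reduced density matrix is $\varepsilon(t)={\rm Tr}\,[Q\rho(t)]$.

Two quantities govern $\varepsilon(t)$. The first is the exchange field of the source,

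$$
\Lambda=\int_{\mu_L}^\infty\frac{d\omega}{2\pi}\frac{J_L(\omega)}{\omega-E_m}-\int_{-\infty}^{\mu_L}\frac{d\omega}{2\pi}\frac{J_L(\omega)}{E_{m+1}-\omega}. \tag{3}
$$

As $E$ crosses the Coulomb valley, $\Lambda$ increases strictly from $-\infty$ to $+\infty$. It therefore has exactly one zero, whose position is independent of the fluxes and the tunneling amplitudes. The second quantity is

$$
\varepsilon_0=\Gamma\left[I_+\,g+I_L\,({\rm tr}\,G_L-g)+I_R\,{\rm tr}\,G_R\right], \tag{4}
$$

where $g={\rm tr}(P_DG_L)$ and

$$
I_+=\int_{\mu_L}^\infty\frac{d\omega}{2\pi}\frac{J_L(\omega)}{(\omega-E_m)^2},\qquad 
I_\alpha=\int_{-\infty}^{\mu_\alpha}\frac{d\omega}{2\pi}\frac{J_\alpha(\omega)}{(E_{m+1}-\omega)^2}.
$$

**Theorem.** *Assume (2). There are constants $c,C,k,\Gamma_0>0$ such that the following holds for $\Gamma\le\Gamma_0$, $0\le T\le\Gamma$, and every initial state of the dots. Write $\ell=\ln(U/\Gamma)$ and $\mathcal R=(\Gamma/U)^{3/2}\ell^k$.*

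*(i) For all $t\ge0$,*
$$
|\varepsilon(t)-\varepsilon_0|\le C\left(e^{-c\Gamma t}+\Lambda^2+\mathcal R\right). \tag{5}
$$

*(ii) For $t\ge1/\Gamma$, $\varepsilon(t)\ge\varepsilon_0-C\mathcal R$. Moreover, with $b={\rm tr}[P_DG_L(1-P_D)G_L]$,*
$$
\liminf_{t\to\infty}\frac1t\int_0^t\varepsilon(t')\,dt'\ \ge\ \varepsilon_0+c\,b^2\Lambda^2-C\mathcal R. \tag{6}
$$

*(iii) Let $\Lambda=0$. Starting at any time $t_1\ge C\ell/\Gamma$, ramp $\mathcal H_{\rm T}$ linearly to zero during a time $1/\Gamma$. The isolated molecule is then left with $\varepsilon\le C\mathcal R$.*

*The constants are uniform when $E$ and the $v_{\alpha p}$ range over a compact set on which (2) holds.*

We first draw the consequences and then give the proof.

***Molecular states selected by the AB fluxes.***— Any $m$-electron Slater determinant is obtained by choosing $N-m$ drain vectors that span its empty orbitals, together with $m$ generic source vectors. No source-drain asymmetry is needed.

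For one electron there is a simple geometry. One source channel couples to $\sum_il_ia_i$. Drain channel $p=1,\dots,N-1$ couples to $r_pe^{i\phi_p}a_p+r_p'a_{p+1}$. All of $l_i,r_p,r'_p$ are positive, so $\phi_p$ is the AB phase of the loop through dots $p$ and $p+1$. The target $|\psi\rangle=\sum_i\psi_i|i\rangle$ satisfies

$$
\psi_{p+1}=-\frac{r_p}{r_p'}\,e^{i\phi_p}\,\psi_p . \tag{7}
$$

The barriers thus set the populations, and the fluxes set all $N-1$ relative phases.

The condition $G_L+G_R>0$ becomes $\sum_il_i\psi_i\neq0$. If $l_1|\psi_1|>\sum_{i>1}l_i|\psi_i|$, it holds for every choice of fluxes, and Eq. (5) is uniform in the fluxes. For a DQD with $r_1=r'_1$, it suffices that $l_1\ne l_2$. By contrast, with the equal amplitudes of Refs. [1,8], one orbital decouples at zero flux and the final state depends on the initial one.

In the gauge of Ref. [1], the DQD target is $(|1\rangle-e^{i\phi/2}|2\rangle)/\sqrt2$. A particle-hole transformation preserves the form of Eq. (1) and interchanges source and drain. It gives a mirror version of the theorem, with the exchange field of the drain tuned to zero. For equal source amplitudes, the mirror target is the state $(|1\rangle+e^{-i\phi/2}|2\rangle)/\sqrt2$ of Ref. [1].

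For Lorentzian profiles centered at $\mu_\alpha$, the zero of $\Lambda$ lies at $\mu_L=E_m+U/2$. For $N=2$ this is the resonance found in Ref. [8]. There $I_+=I_L$, so $g$ drops out of Eq. (4). For broad bands the coefficient tends to

$$
\boxed{\ \varepsilon_0=\frac{{\rm tr}\,\boldsymbol\Gamma_L}{\pi U}+\frac{{\rm tr}\,\boldsymbol\Gamma_R}{\pi(U+2eV)}\ } \tag{8}
$$

The leading infidelity is then independent of the fluxes and of the target, at given total line-widths. By part (ii), the state at this resonance is never exactly the pure target while the contacts are open. By part (iii), the whole of Eq. (8) can be removed afterwards.

At fixed $U$ and bias, Eq. (5) gives an infidelity $\varepsilon$ at a relaxation rate proportional to $\varepsilon$. The device of Ref. [1] cannot do this. There $N=2$, $U=0$, $J_\alpha=1$, and each lead has one channel, the two normalized coupling vectors having overlap $|\cos(\phi/2)|$. Let $\Gamma_+\ge\kappa$ be the eigenvalues of $\boldsymbol\Gamma=\boldsymbol\Gamma_L+\boldsymbol\Gamma_R$. One orbital remembers its initial occupation as $e^{-\kappa t}$, so $\kappa$ limits the relaxation rate.

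**Proposition.** *In that device let $T=0$ and $\phi\notin\pi\mathbb Z$, with any level position $E$ and any coupling strengths. If the steady state has infidelity $\varepsilon<1/4$ with respect to some one-electron state, then*
$$
\kappa\le24\,eV\tan^2(\phi/2)\;\varepsilon\tan(2\pi\varepsilon)=O(\varepsilon^2). \tag{9}
$$

*Proof.* The stationary one-body matrix is [1]
$$
\mathbf n=\int\frac{d\omega}{2\pi}\,\mathcal G\,(f_L\boldsymbol\Gamma_L+f_R\boldsymbol\Gamma_R)\,\mathcal G^\dagger,\qquad \mathcal G=(\omega-E+i\boldsymbol\Gamma/2)^{-1},
$$
where $f_\alpha$ are the Fermi functions. The target orbital $\psi$ and its orthogonal partner $\psi'$ obey $\langle\psi|1-\mathbf n|\psi\rangle\le\varepsilon$ and $\langle\psi'|\mathbf n|\psi'\rangle\le\varepsilon$.

Let $A_>$ and $A_<$ be the integrals of $\mathcal G\boldsymbol\Gamma\mathcal G^\dagger/2\pi$ over $\omega>\mu_L$ and $\omega<\mu_R$. Then $A_<\le\mathbf n\le1-A_>$. If $E$ were outside the bias window, one of $A_\gtrless$ would be at least $1/2$, giving $\varepsilon\ge1/2$. So $E$ is inside. The largest eigenvalues $\tau_\gtrless$ of $A_\gtrless$ then both belong to the $\Gamma_+$ eigenvector. Adding the inequalities for $\psi$ and $\psi'$ gives
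$$
2\varepsilon\ge\tau:=\min(\tau_>,\tau_<)\ge\frac1\pi\arctan\frac{\Gamma_+}{2eV}.
$$

The infinite-bias matrix $\mathbf n_\infty$ solves $\{\boldsymbol\Gamma,\mathbf n_\infty\}=2\boldsymbol\Gamma_L$. Solving in the eigenbasis of $\boldsymbol\Gamma$, one finds trace 1 and determinant $\cot^2(\phi/2)\,\Gamma_+\kappa/(\Gamma_++\kappa)^2$. Its eigenvalues $z\le1-z$ therefore satisfy $z\ge\cot^2(\phi/2)\,\kappa/4\Gamma_+$.

Finally, $\mathbf n_\infty-A_>\le\mathbf n\le\mathbf n_\infty+A_<$. Evaluating on $\psi'$ and $\psi$ gives $z\le\varepsilon+\tau\le3\varepsilon$. Eliminating $z$ and $\Gamma_+$ yields Eq. (9). ∎

***Exact equations in a dressed frame.***— To prove the theorem, we first separate virtual charge fluctuations from real transitions. Set $U=1$ and $\lambda=\sqrt\Gamma$. We write $\mathcal O(x)$ for a quantity of norm at most $C\ell^kx$, uniformly in $t$ and $T$, where $C$ and $k$ may change between lines. "Negligible" means smaller than every power of $\lambda$. By linearity it suffices to treat pure initial states of the dots.

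We use the Araki-Wyss representation [11],
$$
c_{\alpha p}(\omega)=\sqrt{1-f_\alpha(\omega)}\,\gamma_{\alpha p+}(\omega)-\sqrt{f_\alpha(\omega)}\,\gamma^\dagger_{\alpha p-}(-\omega),
$$
in which every $\gamma$ annihilates the initial vector $\Psi_0$. For $j=(\alpha,p,\pm)$, define the Fermi edge $x_j=\pm\mu_\alpha$ and
$$
\varrho_j(x)=\frac{J_\alpha(\pm x)}{2\pi\,[1+e^{-(x-x_j)/T}]},\qquad 
\gamma_j^\dagger[w]=\int dx\sqrt{\varrho_j(x)}\,w(x)\,\gamma_j^\dagger(x).
$$
These smeared fields are bounded, with $\|\gamma_j[w]\|^2=\int\varrho_j|w|^2$. The state $\Psi=\Psi(t)$ evolves under $\mathcal H=\mathcal H_0+\lambda X$, where
$$
\mathcal H_0=\mathcal H_{\rm s}+\sum_j\int dx\,x\,\gamma_j^\dagger(x)\gamma_j(x),\qquad X=\sum_j\gamma_j^\dagger[1]F_j+{\rm H.c.},
$$
with $F_{\alpha p+}=a(v_{\alpha p})$ and $F_{\alpha p-}=a^\dagger(v_{\alpha p})$.

Let $F_{jn}$ be the part of $F_j$ that connects the sectors with $n-1$ and $n$ electrons. Then $[\mathcal H_{\rm s},F_{jn}]=-\nu_{jn}F_{jn}$ with $\nu_{jn}=\pm E_n$. Call the transition *open* if $\nu_{jn}>x_j$, and *closed* otherwise. By (2), the only open transitions out of the $m$-electron sector remove an electron into the drain. Hence

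$$
F_{jn}\Pi=0\quad\text{for every open transition.} \tag{10}
$$

Fix real smooth bump functions $\chi_{jn}$ equal to 1 near $\nu_{jn}$. For each $j$, their supports are disjoint and avoid $x_j$. For a closed transition, $\varrho_j\chi_{jn}$ and its derivatives are negligible.

We measure test functions by
$$
\|w\|_*=\max_{0\le r\le3}\ \sup_x\ \min(1,|x-x_j|)^r\,|w^{(r)}(x)|.
$$
The Fermi factor has bounded $\|\cdot\|_*$, uniformly in $T$. Call an operator *linear* if it is a sum or integral of terms $A\gamma_j[w]$ and $A\gamma^\dagger_j[w]$, with dot operators $A$ and total weight $\int\|A\|\,\|w\|_*=\mathcal O(1)$.

**Lemma 1.** *For $t\ge\lambda^{-2}$ and $\|w\|_*\le C$,*
$$
\gamma_j[w]\Psi=\lambda\sum_n\int\frac{\varrho_j\bar w\,dx}{\nu_{jn}-x+i0}\,F_{jn}\Psi+\mathcal O(\lambda^2). \tag{11}
$$
*If $w$ is one of the $\chi_{jn}$, the error has the form $\lambda^2B\Psi+\mathcal O(\lambda^3)$ with $B$ linear.*

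*Proof.* Cut $w$ off smoothly within a distance of order $\lambda^4$ from $x_j$. This changes both sides by $\mathcal O(\lambda^2)$ and keeps $\|w\|_*$ bounded. The Heisenberg equation for $\gamma_j$ gives the standard pull-through identity
$$
\gamma_j[w](t)\Psi_0=-i\lambda\int_0^tdu\,\mathcal C(u)F_j(t-u)\Psi_0,\qquad \mathcal C(u)=\int\varrho_j\bar w\,e^{-ixu}dx .
$$
Put $K_n(u)=\int_u^\infty\mathcal C(u')e^{i\nu_{jn}u'}du'$. Integration by parts turns the right side into
$$
\sum_n\Big\{-i\lambda K_n(0)F_{jn}(t)+i\lambda K_n(t)e^{-i\nu_{jn}t}F_{jn}(0)-\lambda^2\!\int_0^t\!du\,K_n(u)e^{-i\nu_{jn}u}[X,F_{jn}](t-u)\Big\}\Psi_0 . \tag{12}
$$
The first term is the main term of Eq. (11).

To bound $K_n$, insert $1=\chi_{jn}+(1-\chi_{jn})$ into $\mathcal C$. The first part contributes at most $C(1+u)^{-2}$. Up to a phase, the second contributes the Fourier transform of $h=\varrho_j\bar w(1-\chi_{jn})/(x-\nu_{jn})$. This function has $\|h\|_1\le C$, $\|h'\|_1\le C\ell$ and $\|h''\|_1\le C\lambda^{-4}$. Therefore
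$$
|K_n(u)|\le C\min(1,\ \ell/u,\ \lambda^{-4}u^{-2}),\qquad \int_0^\infty|K_n|\,du\le C\ell^2 .
$$
The second and third terms of Eq. (12) are thus $\mathcal O(\lambda^3)$ and $\mathcal O(\lambda^2)$, respectively.

If $w$ is a bump function, no cutoff is needed and every $K_n$ decays faster than any power. Replace $[X,F_{jn}](t-u)$ by the Heisenberg operator at time $t$ of $e^{-i\mathcal H_0u}[X,F_{jn}]e^{i\mathcal H_0u}$. By Duhamel's formula the error is at most $C\lambda u$. The new integrand is linear, with $\|e^{-ixu}\|_*\le(1+u)^3$. Extending the integral to infinity, at negligible cost, defines $B$. ∎

We now apply two Schrieffer-Wolff rotations [12]. Define
$$
X_{\rm r}=\sum_{jn}\gamma_j^\dagger[\chi_{jn}]F_{jn}+{\rm H.c.},\qquad 
S_1=\sum_{jn}\gamma_j^\dagger[y_{jn}]F_{jn}-{\rm H.c.},\qquad y_{jn}=\frac{1-\chi_{jn}}{x-\nu_{jn}}.
$$
The commutator $[S_1,\mathcal H_0]=X_{\rm r}-X$ is bounded, so the following expansion holds in operator norm:
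$$
e^{\lambda S_1}\mathcal He^{-\lambda S_1}=\mathcal H_0+\lambda X_{\rm r}+\lambda^2W+\lambda^3W_3+\mathcal O(\lambda^4).
$$
Here $W=\frac12[S_1,X+X_{\rm r}]$, and $W_3$ is a finite sum of products of three linear operators. After normal ordering, the field-free part of $W$ is
$$
W_0=-\sum_{jn}F_{jn}^\dagger F_{jn}\int\varrho_j\,\frac{1-\chi_{jn}^2}{x-\nu_{jn}}\,dx . \tag{13}
$$
Let $W_+$ be the part of $W$ with two creation fields. All remaining terms end in an annihilation field.

The operator $QW_+\Pi$ describes cotunneling out of the target. If it had a golden-rule rate of order $\Gamma^2$, it would change the infidelity at order $\Gamma$. The key fact is that the bias never supplies energy to this process.

Indeed, $QW_+\Pi$ is a finite sum of terms $A\gamma_j^\dagger[w]\gamma_{j'}^\dagger[w']$ with $A=\pm QF_jF_{j'}\Pi$. Suppose either factor is a drain annihilator $a(v_{Rp})$. Then $A=0$, because that factor kills $\Pi$ and its anticommutator with the other factor is a number.

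In the remaining cases, write $[\mathcal H_{\rm s},A]=\Omega A$. The threshold energy $\theta=\Omega+x_j+x_{j'}$ equals
$$
\mu_L-\mu_\alpha,\qquad 2\mu_L-E_m-E_{m-1},\qquad\text{or}\qquad E_{m+1}+E_{m+2}-\mu_\alpha-\mu_\beta, \tag{14}
$$
when the electron number changes by $0$, $-2$ or $+2$. By (2), $\theta\ge0$ in every case.

This sign lets us remove these terms even when $\theta=0$. Put $\delta=\lambda^2\ell^2$. Let $\zeta_j$ be a smooth step on the scale $\delta$, equal to 0 for $x-x_j\le-2\delta$ and to 1 for $x-x_j\ge-\delta$. Since $T\le\lambda^2$, replacing $w$ by $w\zeta_j$ changes the field negligibly. For $s\ge0$, the functions $w_s=w\zeta_je^{-s(x-x_j+3\delta)}$ satisfy
$$
\|w_s\|_*\le C,\qquad \int\varrho_j\left(|w_s|+|w_s|^2\right)dx\le\frac{Ce^{-s\delta}}{1+s}. \tag{15}
$$
For each term, set
$$
Z=\int_0^\infty ds\,e^{-s\theta}A\,\gamma_j^\dagger[w_s]\gamma_{j'}^\dagger[w'_s].
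$$
Equation (15) gives $\|Z\|\le C\ell$. The $s$ integral produces the denominator $\Omega+x+x'+6\delta$, so
$$
[\mathcal H_0,Z]=A\gamma_j^\dagger[w\zeta_j]\gamma_{j'}^\dagger[w'\zeta_{j'}]-6\delta Z .
$$

Let $S_2=\sum(Z-Z^\dagger)$ and $\mathcal U=e^{\lambda^2S_2}e^{\lambda S_1}$. The dressed state $\Phi=\mathcal U\Psi$ evolves under
$$
\mathcal H'=\mathcal H_0+\lambda X_{\rm r}+\lambda^2\left(W-QW_+\Pi-\Pi W_+^\dagger Q\right)+\lambda^3\left(W_3+[S_2,X_{\rm r}]\right)+\mathcal O(\lambda^4). \tag{16}
$$
From now on $\langle\cdot\rangle$ denotes the expectation in $\Phi$, and
$$
q=\|Q\Phi\|,\qquad \eta=\lambda q+\lambda^2 .
$$

**Lemma 2.** *For $t\ge\lambda^{-2}$ and $\|w\|_*\le C$, one has $\gamma_j[w]\Phi=\mathcal O(\eta)$. Moreover, with $B$ linear,*
$$
\gamma_j[\chi_{jn}]\Phi=\left(\lambda M_{jn}F_{jn}+\lambda^2B\right)\Phi+\mathcal O(\lambda^3),\qquad M_{jn}=\int\frac{\varrho_j\chi_{jn}^2\,dx}{\nu_{jn}-x+i0}. \tag{17}
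$$

*Proof.* For $\gamma=\gamma_j[w]$,
$$
\mathcal U^\dagger\gamma\,\mathcal U=\gamma+\lambda[\gamma,S_1]+\lambda^2\left([\gamma,S_2]+\tfrac12[[\gamma,S_1],S_1]\right)+\mathcal O(\lambda^3).
$$
Here $[\gamma,S_1]=\sum_nF_{jn}\int\varrho_j\bar w\,y_{jn}\,dx$, and the coefficient of $\lambda^2$ is linear by Eq. (15). Also $\mathcal UF_{jn}\mathcal U^\dagger=F_{jn}+\lambda[S_1,F_{jn}]+\mathcal O(\lambda^2)$, with $[S_1,F_{jn}]$ linear. Combining these with Lemma 1 gives
$$
\gamma_j[w]\Phi=\lambda\sum_n\int\frac{\varrho_j\bar w\chi_{jn}\,dx}{\nu_{jn}-x+i0}\,F_{jn}\Phi+\mathcal O(\lambda^2).
$$
Closed transitions have negligible coefficients, and open ones obey $\|F_{jn}\Phi\|\le Cq$ by Eq. (10). This proves the first claim. The refined part of Lemma 1 and the disjointness of the supports give Eq. (17). ∎

A nonempty normal-ordered product of fields either begins with a creator or ends with an annihilator. By Lemma 2, its expectation, with any dot operator inserted, is $\mathcal O(\eta)$. We use this repeatedly below.

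***Real-time formation of the molecular state.***— We compare the dressed dynamics with the zero-temperature Davies generator [13],
$$
\mathcal L^\dagger Y=i[H_{\rm LS},Y]+\sum_{\rm open}J_\alpha(E_n)\left(F_{jn}^\dagger YF_{jn}-\tfrac12\{F_{jn}^\dagger F_{jn},Y\}\right),
$$
$$
H_{\rm LS}=-\sum_{jn}F_{jn}^\dagger F_{jn}\ {\rm P}\!\!\int\frac{\varrho_j|_{T=0}}{x-\nu_{jn}}\,dx .
$$

**Lemma 3.** *Let $Y$ be a Hermitian, number-conserving dot operator with $\|Y\|\le C$. For $t\ge\lambda^{-2}$,*
$$
\frac{d\langle Y\rangle}{dt}-\lambda^2\langle\mathcal L^\dagger Y\rangle=
\begin{cases}\mathcal O(\lambda^3q+\lambda^4)&\text{in general},\\[2pt] \mathcal O(\lambda^3q^2+\lambda^4q+\lambda^5)&\text{if } Y=QYQ.\end{cases} \tag{18}
$$

*Proof.* We have $d\langle Y\rangle/dt=2\,{\rm Im}\langle Y\Phi|(\mathcal H'-\mathcal H_0)\Phi\rangle$. Suppose first that $Y=QYQ$, so that $\|Y\Phi\|\le Cq$. We go through Eq. (16) order by order.

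*First order.* The contribution is $i\lambda\sum\langle[F_{jn}^\dagger,Y]\gamma_j[\chi_{jn}]\rangle+{\rm c.c.}$, in which closed transitions are negligible. Insert Eq. (17).

- The terms with $M_{jn}$, together with $W_0$ from Eq. (13), give $\lambda^2\langle\mathcal L^\dagger Y\rangle$. Setting $T=0$ here changes the rates negligibly and the Hamiltonian part by $O(T)$, at a cost $\mathcal O(\lambda^4q)$.
- The terms with $B$ give $\mathcal O(\lambda^3\eta)$.
- The remainder gives $\mathcal O(\lambda^4)\|[Y,F_{jn}]\Phi\|=\mathcal O(\lambda^4q)$, because $[Y,F_{jn}]\Pi=0$.

*Second order.* Terms ending in an annihilation field give $\mathcal O(\lambda^2q\eta)$. The pair-creation terms reduce to $\langle Y\Phi|W_+Q\Phi\rangle$. Moving one creation field onto the left vector shows that they also give $\mathcal O(\lambda^2q\eta)$.

*Third order.* Every normal-ordered term of $W_3$ contains one or three fields, so $W_3$ gives $\mathcal O(\lambda^3\eta)$. In $[S_2,X_{\rm r}]$, move the field of $X_{\rm r}$ to the left if it is a creator and to the right otherwise. By Eq. (15) and Lemma 2, both the moved term and the contractions are bounded by $\mathcal O(\eta)\int_0^\infty ds\,e^{-s\delta}/(1+s)$. This again gives $\mathcal O(\lambda^3\eta)$.

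*Remainder.* The last term of Eq. (16) gives $\mathcal O(\lambda^4q)$.

Summing these estimates proves the second line of Eq. (18). For general $Y$, the second-order error is $\mathcal O(\lambda^2\eta)$ and each $\lambda^4q$ above is replaced by $\lambda^4$. This proves the first line. ∎

Let $\hat G=\sum_pa^\dagger(v_{Lp})a(v_{Lp})$. The relations $a(v)a^\dagger(v)=\|v\|^2-a^\dagger(v)a(v)$ and $a(v_{Rp})\Pi=0$ give
$$
H_{\rm LS}\Pi=({\rm const}-\Lambda\hat G)\,\Pi. \tag{19}
$$
This is why one gate condition serves for all $N$, $m$ and fluxes. Define $\mathcal L_0^\dagger=\mathcal L^\dagger+i\Lambda[\hat G,\,\cdot\,]$. Its Hamiltonian part commutes with $\Pi$. We construct a Lyapunov operator for it by the invariant-subspace method familiar from Markovian state stabilization [14].

**Lemma 4.** *There is a number-conserving $Y$ with $cQ\le Y\le CQ$ and $\mathcal L_0^\dagger Y=-Q$.*

*Proof.* We first show that, for any nonzero vector with a definite electron number $n$, some product of open jumps maps it to a vector that overlaps the target.

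If $n>m$, removal is open in all channels. The coupling vectors span $\mathbb C^N$, so some removal leaves a nonzero vector. We may therefore assume $n\le m$. Let $d$ be the largest number of electrons in $D$ among the components of the vector.

- If $n<m$, addition from the source is open. The vectors $P_Dv_{Lp}$ span $D$ by (2), and $d<\dim D$. Some addition therefore raises both $n$ and $d$ by one.
- If $n=m$ and $d<m$, removal into the drain is open. The drain vectors span $D^\perp$, so some removal lowers $n$ and keeps $d$.

Iterating, we reach $n=d=m$.

By Eq. (10), $\mathcal L_0^\dagger Q=-\sum_{\rm open}J_\alpha(E_n)F_{jn}^\dagger\Pi F_{jn}\le0$. Thus $Q_s=e^{s\mathcal L_0^\dagger}Q$ decreases to a number-conserving limit, with $0\le Q_\infty\le Q$ and $\mathcal L_0^\dagger Q_\infty=0$.

Suppose the largest eigenvalue $z$ of $Q_\infty$ is positive. Each vector $u$ in its eigenspace satisfies
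$$
0=\langle u|\mathcal L_0^\dagger(z-Q_\infty)|u\rangle=\sum_{\rm open}J_\alpha(E_n)\,\langle F_{jn}u|(z-Q_\infty)|F_{jn}u\rangle .
$$
The eigenspace is then invariant under all open jumps. It is also orthogonal to the target, which contradicts the first step.

Hence $Q_{s_0}\le Q/2$ for some $s_0$, and $Q_s$ decays exponentially. The operator $Y=\int_0^\infty Q_s\,ds$ has the required properties. By continuity, $s_0$ and the constants can be chosen uniformly on compact parameter sets. ∎

*Proof of the theorem.* Take $Y$ from Lemma 4. Since $|\langle[\hat G,Y]\rangle|\le Cq$, Lemma 3 gives, for small $\lambda$ and $t\ge\lambda^{-2}$,
$$
\frac{d\langle Y\rangle}{dt}\le-\lambda^2q^2+C\lambda^2|\Lambda|q+\mathcal O(\lambda^3q^2+\lambda^4q+\lambda^5)\le-\tfrac12\lambda^2q^2+C\lambda^2\Lambda^2+\mathcal O(\lambda^5).
$$
As $cq^2\le\langle Y\rangle\le Cq^2$, Gronwall's inequality yields
$$
q^2\le C\left(e^{-c\lambda^2t}+\Lambda^2\right)+\mathcal O(\lambda^3). \tag{20}
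$$

We now undo the dressing. From $Q\Psi=Q\Phi-\lambda QS_1\Phi+\mathcal O(\lambda^2)$,
$$
\varepsilon=q^2-2\lambda\,{\rm Re}\langle QS_1\rangle+\lambda^2\|QS_1\Phi\|^2+\mathcal O(\lambda^2q+\lambda^3).
$$
The cross term is $\mathcal O(\lambda\eta)$. Since $S_1$ changes the electron number of the dots, $QS_1\Pi=S_1\Pi$. Normal ordering then gives
$$
\|QS_1\Phi\|^2=\sum_{jn}\langle\Pi F_{jn}^\dagger F_{jn}\Pi\rangle\int\varrho_j\,y_{jn}^2\,dx+\mathcal O(q+\eta).
$$
Three kinds of transition contribute: removal into the source, addition from the source, and addition from the drain. Their weights are $g$, ${\rm tr}\,G_L-g$ and ${\rm tr}\,G_R$, each multiplied by $\langle\Pi\rangle=1-q^2$. Their integrals are $I_+$, $I_L$ and $I_R$, up to $O(T)$. Therefore $\varepsilon=\varepsilon_0+q^2+\mathcal O(\lambda^2q+\lambda^3)$, and
$$
\tfrac12q^2-\mathcal O(\lambda^3)\ \le\ \varepsilon-\varepsilon_0\ \le\ \tfrac32q^2+\mathcal O(\lambda^3). \tag{21}
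$$
Equations (20) and (21) prove (i) for $t\ge1/\Gamma$. Earlier times are covered by enlarging $C$. Equation (21) also proves the first claim of (ii).

For Eq. (6), apply the general case of Lemma 3 to $Y'=i(Q\hat G\Pi-\Pi\hat GQ)$. Equations (10) and (19) give
$$
\Pi(\mathcal L^\dagger Y')\Pi=2\Lambda\,\Pi\hat GQ\hat G\Pi=2b\Lambda\,\Pi .
$$
Hence $|\lambda^{-2}d\langle Y'\rangle/dt-2b\Lambda|\le Cq+\mathcal O(\lambda^2)$. Since $\langle Y'\rangle$ is bounded, its derivative averages to zero over long times. By the Cauchy-Schwarz inequality, the long-time average of $q^2$ is at least $cb^2\Lambda^2-\mathcal O(\lambda^4)$. Equation (21) completes (ii).

For (iii), let the coupling be $\lambda(t)\le\lambda$, with $|\dot\lambda(t)|\le\lambda^3$, and use $\lambda(t)$ in $\mathcal U$. The integration by parts in Eq. (12) produces one more term, bounded by $C\lambda^3\int|K_n|=\mathcal O(\lambda^3)$. Lemmas 1 and 2 thus hold with $\lambda(t)$ in their main terms.

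The dressed Hamiltonian gains the term $i\dot{\mathcal U}\mathcal U^\dagger=i\dot\lambda S_1+\mathcal O(\lambda^4)$. Since $S_1$ is linear, this adds $\mathcal O(\lambda^3\eta+\lambda^4q)$ in Lemma 3, which is within the stated error. At $\Lambda=0$ we obtain
$$
\frac{d\langle Y\rangle}{dt}=-\lambda(t)^2q^2+\mathcal O(\lambda^3q^2+\lambda^4q+\lambda^5)\le\lambda^2\langle Y\rangle+\mathcal O(\lambda^5).
$$
By Eq. (20), $\langle Y\rangle=\mathcal O(\lambda^3)$ at $t_1$. It remains so during the ramp, which lasts $\lambda^{-2}$. At the end $\mathcal U=1$, so $\varepsilon=q^2=\mathcal O(\lambda^3)$. ∎

***Discussions.***— Small imperfections cost only quadratically. Add to $\mathcal H_{\rm s}$ a Hermitian, number-conserving term $\Gamma h$ with $\|h\|\le1$, such as level detunings. It adds $\mathcal O(\lambda^3)$ to Eq. (12), and $\lambda^2h+\lambda^3[S_1,h]$ to Eq. (16). The last term is linear, and $|\langle[h,Y]\rangle|\le C\|h\|q$. So Eq. (5) holds with $\Lambda^2+\|h\|^2$ in place of $\Lambda^2$.

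For one electron, spin polarization is unnecessary. Double every orbital and channel, keep the same $U$ for all pairs, and let $\Pi$ project onto the two spin states of $\psi$. Lemma 4 used only $\dim D\ge m$. Spin symmetry gives $\Pi\hat G\Pi=g\Pi$, which now defines $g$. Parts (i) and (iii) then hold for the orbital infidelity, even at $T=0$, whatever Kondo correlations the spin develops.

The theorem assumes a constant charging energy and sufficiently small $\Gamma$. We have not evaluated its constants, which may depend on $N$ and on the bandwidth. In particular, Eq. (8) is the broad-band limit of the leading coefficient, and the remainder is not claimed to be uniform in that limit. The Proposition concerns the flat bands of Ref. [1] and does not cover energy-filtered noninteracting devices. The exponent $3/2$ in $\mathcal R$ is not claimed to be optimal.

To summarize, a single gate condition extends AB control from two dots to every Slater determinant of $N$ uncoupled dots, at a bias of the order of the charging energy. The exact dynamics approaches the target at a rate of order $\Gamma$ and stays near it at all later times. The residual infidelity is given by Eq. (4), and closing the contacts gradually removes this leading error.
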